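\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{^{\varepsilon}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Spectral gap of a thin room-and-passage waveguide:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\e$ be a planar strip of width $\eps$ carrying an $\eps$-periodic row of rooms congruent to $\eps B$, each joined to the strip by a narrow passage. Cardone and Khrabustovskyi proved that, on bounded intervals and for small $\eps$, the Neumann Laplacian on $\Omega\e$ has at most one spectral gap, whose edges tend to $q$ and $q+q|B|$ for an explicit geometric constant $q$. We derive this theorem from the min-max principle and a single elementary lemma on the period cell. No convergence of resolvents or eigenfunctions is needed. The proof covers all $q\in[0,\infty]$ and gives two-sided error bounds for both edges.
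\end{abstract}

\section{Introduction}

This paper concerns the Neumann Laplacian $\mathcal H\e$ on a periodic waveguide $\Omega\e\subset\R^2$ that collapses to a line as $\eps\to0$. One period of the waveguide has three parts:
\begin{itemize}
\item a square of side $\eps$, whose translates form a straight strip;
\item a \emph{room}, congruent to $\eps B$ for a fixed domain $B$;
\item a rectangular \emph{passage} of width $d\e$ and length $h\e$ between the two.
\end{itemize}

Courant and Hilbert \cite{CH} used one room with a passage to show that Neumann eigenvalues are unstable under small changes of the domain. Finitely many rooms were treated by Arrieta, Hale and Han \cite{AHH}. Cardone and Khrabustovskyi considered a growing number of rooms attached to a bounded domain \cite{CK15}, and a periodic row of heavy rooms attached to a strip of fixed width \cite{CK16}.

The thin waveguide $\Omega\e$ was introduced by the same authors in \cite{CK}. Their main result \cite[Theorem~2.4]{CK} says that, on any bounded interval and for small $\eps$, the spectrum of $\mathcal H\e$ omits only one interval, which converges to
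\[
(q,\,q+q|B|),\qquad\text{where } q=\lim_{\eps\to0}\frac{d\e}{h\e\eps^2|B|}.
\]
They first homogenize the resolvent equation. From this they deduce Hausdorff convergence of the spectrum, with a separate analysis of eigenfunctions that concentrate in the rooms. A further argument bounds the number of gaps.

The closest other works we know are \cite{Kh14,KK22}, which deal with resonators distributed periodically in $\R^n$. There the band edges are enclosed between Neumann, periodic, antiperiodic and Dirichlet eigenvalues of the smallest period cell. The limits of these eigenvalues are found by approximating eigenfunctions \cite{Kh14}, or by checking the hypotheses of an abstract theorem on operators in varying Hilbert spaces \cite{KK22}. For thin networks of fixed period, see \cite{EP} and the recent paper \cite{CW}.

Our proof works at fixed $\eps$ and uses only Rayleigh quotients. We inscribe an hourglass in the period cell, with the passage as its waist, and differentiate the mean of a function over the horizontal sections. This one computation controls the passage and both of its mouths. It shows that every function is close to a step function with two values, and it bounds the jump with the correct leading constant (Lemma~\ref{lem}). The min-max principle then gives both edges of the gap and excludes further gaps. The other tools are the Floquet--Bloch decomposition and the Poincar\'e and trace inequalities on fixed domains. No result of \cite{CK} is used; in particular, its resolvent convergence theorems are neither needed nor reproved.

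Several ingredients have earlier sources. The use of the smallest cell and of its periodic and antiperiodic problems follows \cite{Kh14,KK22}; in \cite[Section~6]{CK} this cell serves to count the gaps. Test functions that are affine in the passage go back to \cite{CH} and appear in \cite{CK,KK22}. The hourglass computation is a form of Rayleigh's upper bound for the resistance of a tube of varying section \cite[Chapter~XVI]{Ra}. Obtaining lower eigenvalue bounds from a finite-dimensional approximation with an error controlled by the energy is a familiar device, both for thin structures \cite{EP} and for finite elements \cite{CG}.

Section~\ref{sec2} states our estimates and deduces from them the theorem of \cite{CK}. The estimates are proved in Section~\ref{sec3}.

\section{Setting of the problem and main results}\label{sec2}

Let $B$ be a bounded connected Lipschitz domain contained in $(-\frac12,\frac12)\times(0,\infty)$, such that $(-R,R)\times\{0\}\subset\partial B$ for some $R>0$. Its area is denoted by $|B|$. Near the origin $\partial B$ is a Lipschitz graph, so it coincides there with this segment, and $B$ lies above it. We can therefore fix $r\in(0,\frac12)$ with
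\begin{equation}\label{r}
[-r,r]\times(0,r]\subset B .
\end{equation}

Given positive numbers $\eps$, $h=h\e$ and $d=d\e\le r\eps/2$, define the square, the passage and the room by
\[
Y\e=\Big(-\frac\eps2,\frac\eps2\Big)\times(-\eps,0),\qquad
T\e=\Big(-\frac d2,\frac d2\Big)\times[0,h],\qquad
B\e=\eps B+(0,h).
\]
Up to a shift by half a period, the waveguide of \cite{CK} is
\[
\Omega\e=\big(\R\times(-\eps,0)\big)\cup\bigcup_{j\in\mathbb Z}\big((T\e\cup B\e)+(j\eps,0)\big).
\]
The operator $\mathcal H\e$ in $L_2(\Omega\e)$ is generated by the form $\int_{\Omega\e}|\nabla u|^2\dd x$ with domain $H^1(\Omega\e)$. We put
\[
q\e=\frac{d}{h\eps^2|B|},\qquad \eta\e=h+\eps\sqrt{\ln(\eps/d)} .
\]
Throughout, $C$ denotes positive constants depending only on $B$ and $r$, and an interval $(\alpha,\beta)$ with $\beta\le\alpha$ is empty.

The first statement involves no passage to a limit.

\begin{theorem}\label{th1}
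For all $\eps,h>0$ and $0<d\le r\eps/2$ there are positive numbers $\alpha\e,\beta\e,\gamma\e$ such that
\begin{equation}\label{structure}
\sigma(\mathcal H\e)\cap[0,\gamma\e]=[0,\gamma\e]\setminus(\alpha\e,\beta\e)
\end{equation}
and
\begin{equation}\label{edges}
\begin{gathered}
0\le\frac1{\sqrt{\alpha\e}}-\frac1{\sqrt{q\e}}\le C\eta\e,\qquad
0\le\frac1{\sqrt{\beta\e}}-\frac1{\sqrt{q\e(1+|B|)}}\le C\eta\e,\\
\frac1{\sqrt{\gamma\e}}\le C(h+\eps).
\end{gathered}
\end{equation}
\end{theorem}

Now let $\eps\to0$ under the hypotheses of \cite{CK}:
\begin{equation}\label{hyp}
d\e/\eps\to0,\qquad h\e\to0,\qquad \eps^2\ln d\e\to0,\qquad q\e\to q\in[0,\infty].
\end{equation}
Then $d\e\le r\eps/2$ for small $\eps$, and $\eta\e\to0$. So \eqref{edges} gives $\alpha\e\to q$, $\beta\e\to q(1+|B|)$ and $\gamma\e\to\infty$. In view of \eqref{structure}, this is the main result.

\begin{theorem}[{\cite[Theorem~2.4]{CK}}]\label{th2}
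Assume \eqref{hyp} and fix $L>0$. For all sufficiently small $\eps$,
\[
\sigma(\mathcal H\e)\cap[0,L]=[0,L]\setminus(\alpha\e,\beta\e),
\]
where $\alpha\e\to q$ and $\beta\e\to q+q|B|$ as $\eps\to0$.
\end{theorem}

\begin{remark}
If $q<\infty$, multiplying \eqref{edges} by $\sqrt{q\e}$ shows that $\alpha\e/q\e\to1$ and $\beta\e/q\e\to1+|B|$. Thus the gap is non-empty for small $\eps$, even when $q=0$. If $q=\infty$, the spectrum contains $[0,L]$ for small $\eps$.
\end{remark}

\section{Proof of Theorem \ref{th1}}\label{sec3}

We work on the period cell $D\e=Y\e\cup T\e\cup B\e$. We write $\|\cdot\|_G$ for the norm in $L_2(G)$ and omit the subscript when $G=D\e$.

\subsection{Reduction to the period cell}

For $\varphi\in[0,2\pi]$ let
\[
V_\varphi=\big\{u\in H^1(D\e):\ u(\eps/2,x_2)=e^{i\varphi}u(-\eps/2,x_2)\ \text{ for }-\eps<x_2<0\big\}.
\]
Since $D\e$ consists of three Lipschitz pieces, $V_\varphi$ is compactly embedded in $L_2(D\e)$. Let $\lambda_1(\varphi)\le\lambda_2(\varphi)\le\dots$ be the eigenvalues of the form $\|\nabla u\|^2$ on $V_\varphi$. By Floquet--Bloch theory \cite{Ku,RS}, the functions $\lambda_k$ are continuous and $\sigma(\mathcal H\e)$ is the union of their ranges. Set
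\[
\alpha\e=\max_\varphi\lambda_1(\varphi),\qquad
\beta\e=\min_\varphi\lambda_2(\varphi),\qquad
\gamma\e=\max_\varphi\lambda_2(\varphi).
\]
As $\lambda_1(0)=0$, the first two ranges are $[0,\alpha\e]$ and $[\beta\e,\gamma\e]$. All the others lie in $[\beta\e,\infty)$. This proves \eqref{structure}.

For \eqref{edges} we use the two halves of the min-max principle:
\begin{itemize}
\item if $\|u\|\ge M\|\nabla u\|$ on a $k$-dimensional subspace of $V_\varphi$, then $\lambda_k(\varphi)\le M^{-2}$;
\item if $\|u\|\le M\|\nabla u\|$ on a subspace of codimension at most $k-1$ in $V_\varphi$, then $\lambda_k(\varphi)\ge M^{-2}$.
\end{itemize}
The factor $1+|B|$ will come from the identity
\begin{equation}\label{id}
|a|^2+|B|\,|b|^2=\frac{\big|a+|B|\,b\big|^2+|B|\,|b-a|^2}{1+|B|},\qquad a,b\in\mathbb C .
\end{equation}

\subsection{Upper bounds for the band edges}

Let $v$ equal $0$ in $Y\e$, $x_2/h$ in $T\e$ and $1$ in $B\e$. This function belongs to every $V_\varphi$, and
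\[
\|\nabla v\|^2=d/h=q\e\eps^2|B|\le q\e\|v\|^2 .
\]
Hence $\alpha\e\le q\e$. The functions $u=a+(b-a)v$, $a,b\in\mathbb C$, form a two-dimensional subspace of $V_0$, on which \eqref{id} gives
\[
\|u\|^2\ge\eps^2\big(|a|^2+|B|\,|b|^2\big)\ge\frac{\eps^2|B|\,|b-a|^2}{1+|B|}=\frac{\|\nabla u\|^2}{q\e(1+|B|)} .
\]
Hence $\beta\e\le\lambda_2(0)\le q\e(1+|B|)$.

\subsection{Lower bounds for the band edges}

Put $\rho=h/d+5\ln(\eps/d)$. From $1\le\ln(\eps/d)\le\eps/(ed)$ and the definition of $q\e$ we get
\begin{equation}\label{rho}
\sqrt{dh\rho}\le h+\eps\le\eta\e,\qquad
\eps\sqrt{|B|\rho}\le\frac1{\sqrt{q\e}}+C\eta\e .
\end{equation}
Let $\chi$ be the indicator function of $B\e$.

\begin{lemma}\label{lem}
There are linear functionals $a=a(u)$ and $b=b(u)$ on $H^1(D\e)$ such that
\begin{align}
|b-a|&\le\sqrt\rho\,\|\nabla u\|,\label{jump}\\
\|u-a-(b-a)\chi\|&\le C(h+\eps)\|\nabla u\|.\label{step}
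\end{align}
For $u\in V_\pi$ one also has $|a|\le C\|\nabla u\|$.
\end{lemma}

\begin{proof}
Let $w$ be the continuous function on $I=[-r\eps,h+r\eps]$ that equals $d$ on $[0,h]$, equals $r\eps$ at both ends of $I$, and is affine on the two remaining intervals. On these intervals $\frac12\le|w'|\le1$. By \eqref{r}, the hourglass $\{x_2\in I,\ |x_1|<w(x_2)/2\}$ lies in $D\e$. Consider the means of $u$ over its horizontal sections,
\[
m(t)=\int_{-1/2}^{1/2}u\big(sw(t),t\big)\dd s,\qquad\text{and set}\quad a=m(-r\eps),\quad b=m(h+r\eps).
\]
The map $(s,t)\mapsto(sw(t),t)$ is bi-Lipschitz, so $m$ is absolutely continuous. By the Cauchy--Schwarz inequality, for almost every $t$,
\[
|m'(t)|^2=\bigg|\int_{-1/2}^{1/2}\big(sw'(t)\,\partial_1u+\partial_2u\big)\dd s\bigg|^2
\le\frac{1+w'(t)^2/12}{w(t)}\int_{-w(t)/2}^{w(t)/2}|\nabla u(x_1,t)|^2\dd x_1 .
\]
Moreover,
\[
\int_I\frac{1+w'(t)^2/12}{w(t)}\dd t\le\frac hd+2\cdot\frac{13}{12}\cdot2\ln\frac{r\eps}d\le\rho .
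\]
Integrating $m'$ and using Cauchy--Schwarz again, we obtain
\begin{equation}\label{m}
|m(t)-a|\le\sqrt\rho\,\|\nabla u\|\qquad\text{for all }t\in I .
\end{equation}
This contains \eqref{jump}.

On a bounded connected Lipschitz domain, the Poincar\'e inequality stays true when the mean over the domain is replaced by the mean over a fixed interior segment, because the latter is a bounded functional on $H^1$. After translation and dilation by $1/\eps$, the numbers $a$ and $b$ are means over fixed segments of length $r$ in the unit square and in $B$. Therefore
\begin{equation}\label{poinc}
\|u-a\|_{Y\e}+\|u-b\|_{B\e}\le C\eps\|\nabla u\| .
\end{equation}
In the passage, the one-dimensional Poincar\'e inequality on horizontal sections, \eqref{m} and \eqref{rho} give
\[
\|u-a\|_{T\e}\le\|u-m(x_2)\|_{T\e}+\|m(x_2)-a\|_{T\e}
\le\big(d+\sqrt{dh\rho}\big)\|\nabla u\|\le(h+2\eps)\|\nabla u\| .
\]
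This proves \eqref{step}.

Finally, if $u\in V_\pi$, then almost everywhere in $Y\e$
\[
2u(x_1,x_2)=\int_{-\eps/2}^{x_1}\partial_1u(s,x_2)\dd s-\int_{x_1}^{\eps/2}\partial_1u(s,x_2)\dd s .
\]
So $\|u\|_{Y\e}\le\frac\eps2\|\nabla u\|$, and \eqref{poinc} yields $\eps|a|=\|a\|_{Y\e}\le C\eps\|\nabla u\|$.
\end{proof}

We apply the lemma twice.

\medskip\noindent\emph{The edges $\alpha\e$ and $\gamma\e$.}
Let $u\in V_\pi$. Since $|a|\le C\|\nabla u\|$ and $|D\e|\le C(h+\eps)^2$, estimate \eqref{step} implies
\begin{equation}\label{anti}
\|u\|\le\eps\sqrt{|B|}\,|b-a|+C(h+\eps)\|\nabla u\| .
\end{equation}
On the whole of $V_\pi$ we bound the first term on the right by \eqref{jump} and \eqref{rho}. On the subspace $\{a=b\}$, of codimension at most one, this term vanishes. Hence
\[
\frac1{\sqrt{\alpha\e}}\le\frac1{\sqrt{\lambda_1(\pi)}}\le\frac1{\sqrt{q\e}}+C\eta\e,
\qquad
\frac1{\sqrt{\gamma\e}}\le\frac1{\sqrt{\lambda_2(\pi)}}\le C(h+\eps).
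\]

\medskip\noindent\emph{The edge $\beta\e$.}
Let $\varphi$ be arbitrary, and impose on $u\in V_\varphi$ the single linear condition $a+|B|\,b=0$. Then $|a|\le|b-a|$. Using \eqref{step}, then \eqref{id}, and then \eqref{jump} with \eqref{rho}, we find
\begin{align*}
\|u\|&\le\eps\sqrt{|a|^2+|B|\,|b|^2}+\sqrt{dh}\,|a|+C(h+\eps)\|\nabla u\|\\
&\le\bigg(\frac{\eps\sqrt{|B|}}{\sqrt{1+|B|}}+\sqrt{dh}\bigg)|b-a|+C(h+\eps)\|\nabla u\|\\
&\le\bigg(\frac1{\sqrt{q\e(1+|B|)}}+C\eta\e\bigg)\|\nabla u\| .
\end{align*}
The last bracket bounds $\lambda_2(\varphi)^{-1/2}$ for every $\varphi$, and hence bounds $(\beta\e)^{-1/2}$.

All the inequalities \eqref{edges} are now established. This proves Theorem~\ref{th1}, and with it Theorem~\ref{th2}. \qed

\begin{remark}
For $0<q<\infty$ the hypothesis $\eps^2\ln d\e\to0$ is necessary. Keep the other conditions in \eqref{hyp}, so that $d=o(\eps^2)$. Let $\tau(x)$ be the distance from $x$ to $(0,h)$, truncated to the range $[d,\eps^2]$. Let $u$ equal $0$ in $Y\e$, $x_2/d$ in $T\e$ and $h/d+\pi^{-1}\ln(\tau/d)$ in $B\e$. This function lies in every $V_\varphi$. For small $\eps$,
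\[
\|\nabla u\|^2=\kappa:=\frac hd+\frac1\pi\ln\frac{\eps^2}d,
\]
and $u=\kappa$ in $B\e$ outside a half-disc of radius $\eps^2$. Consequently
\[
\frac1{\alpha\e}\ge\kappa\Big(\eps^2|B|-\frac{\pi\eps^4}2\Big)
=(1+o(1))\Big(\frac1{q\e}+\frac{|B|}\pi\,\eps^2\ln\frac{\eps^2}d\Big).
\]
Since $\gamma\e\to\infty$ still holds, $(\alpha\e,\beta\e)$ remains the only possible gap on bounded intervals, and $\alpha\e\to q$ forces $\eps^2\ln d\e\to0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHH} J.M.~Arrieta, J.K.~Hale, Q.~Han, Eigenvalue problems for non-smoothly perturbed domains, J. Differ. Equations 91 (1991) 24--52.

\bibitem{CK15} G.~Cardone, A.~Khrabustovskyi, Neumann spectral problem in a domain with very corrugated boundary, J. Differ. Equations 259 (2015) 2333--2367.

\bibitem{CK16} G.~Cardone, A.~Khrabustovskyi, Example of periodic Neumann waveguide with gap in spectrum, arXiv:1605.07812 (2016).

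\bibitem{CK} G.~Cardone, A.~Khrabustovskyi, Spectrum of a singularly perturbed periodic thin waveguide, arXiv:1608.00440 (2016).

\bibitem{CG} C.~Carstensen, J.~Gedicke, Guaranteed lower bounds for eigenvalues, Math. Comp. 83 (2014) 2605--2629.

\bibitem{CW} K.~Cherednichenko, C.~Wu, Norm-resolvent asymptotics for the Neumann Laplacian on periodic resonant thin structures, arXiv:2610.17294 (2026).

\bibitem{CH} R.~Courant, D.~Hilbert, Methods of Mathematical Physics, Vol.~I, Interscience, New York, 1953.

\bibitem{EP} P.~Exner, O.~Post, Convergence of spectra of graph-like thin manifolds, J. Geom. Phys. 54 (2005) 77--115.

\bibitem{Kh14} A.~Khrabustovskyi, Opening up and control of spectral gaps of the Laplacian in periodic domains, J. Math. Phys. 55 (2014) 121502.

\bibitem{KK22} A.~Khrabustovskyi, E.~Khruslov, Creating and controlling band gaps in periodic media with small resonators, arXiv:2212.08100 (2022).

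\bibitem{Ku} P.~Kuchment, Floquet Theory for Partial Differential Equations, Birkh\"auser, Basel, 1993.

\bibitem{Ra} Lord Rayleigh, The Theory of Sound, Vol.~II, 2nd ed., Macmillan, London, 1896.

\bibitem{RS} M.~Reed, B.~Simon, Methods of Modern Mathematical Physics IV: Analysis of Operators, Academic Press, New York, 1978.

\end{thebibliography}
\end{document}
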